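\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}

\title{Monochromatic triple stars by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\setlength{\parindent}{0in}
\setlength{\parskip}{.08in}
\noindent
Letzter \cite{letzter} proved that, for $r\ge 3$, every $r$-edge-colouring of $K_n$ has a monochromatic triple star on at least $n/(r-1)$ vertices. We give a simpler proof, which consists of counting two-coloured paths of length $2$ in two ways.

The same count gives Letzter's bound $rn/(r^2-r+1)$ for local $r$-colourings.
\end{abstract}

\section{Introduction}

Either a graph or its complement is connected. Gy\'arf\'as \cite{gyarfas} found the extension of this fact to more colours: however the edges of $K_n$ are coloured with $r\ge 2$ colours, some monochromatic component has at least $n/(r-1)$ vertices. Blow-ups of affine planes of order $r-1$ attain this bound.

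It is natural to ask whether a monochromatic tree of a very simple shape can already reach this size. A \emph{double star} consists of two disjoint stars and an edge between their centres, and a \emph{triple star} consists of three disjoint stars and a path on their three centres. The following question appears in the survey of Gy\'arf\'as \cite{survey}.

\begin{prob}\label{prob_double}
Let $r\ge 3$. Must an $r$-coloured $K_n$ have a monochromatic double star on at least $n/(r-1)$ vertices?
\end{prob}

Gy\'arf\'as and S\'ark\"ozy \cite{double_star} obtained double stars on at least $\frac{(r+1)n+r-1}{r^2}$ vertices, and S\'ark\"ozy \cite{sarkozy} slightly improved the coefficient of $n$. Ruszink\'o \cite{ruszinko} reached the full size $n/(r-1)$ with a monochromatic subgraph of diameter at most $5$. Letzter \cite{letzter} then reached it with a triple star, which in particular has diameter at most $4$.

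\begin{thm}[Letzter]\label{thm_main}
For $r\ge 3$, every $r$-edge-colouring of $K_n$ has a monochromatic triple star on at least $n/(r-1)$ vertices.
\end{thm}

Throughout, $n\ge 2$, a star may have no leaves, and a single edge counts as a degenerate triple star. Thus every double star is a triple star. The convention on single edges affects Theorem \ref{thm_main} only when $n\le 2(r-1)$, where it is needed, as the proper $3$-edge-colouring of $K_4$ shows.

The purpose of this note is to simplify the proof of Theorem \ref{thm_main}. The proof in \cite{letzter} is by contradiction. It takes a largest monochromatic double star, of order $n/(r-1)-a$, and passes to the most frequent of the other colours on the edges leaving it. A lemma of Mubayi \cite{mubayi} and of Liu, Morris and Prince \cite{lmp} on dense bipartite graphs then supplies a new double star, and an estimate of the error caused by $a$ shows that this one is larger.

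We keep Letzter's choice of a largest double star, and the observation that attaching a star to it gives a triple star. Looking at the edges across a cut goes back to \cite{gyarfas}, and the bipartite lemma is itself proved by counting pairs of adjacent edges, there of a single colour. The new step is to count pairs of \emph{different} colours. The size of the double star then cancels from the two sides of the count, and what is left is exactly the theorem. There is no bipartite lemma, no majority colour and no error term; the only tool is the concavity of $x(1-x)$.

In a \emph{local $r$-colouring} any number of colours may be used, provided that at most $r$ of them appear at each vertex. Here the bound for monochromatic components is $\frac{rn}{r^2-r+1}$ (see \cite{local}), and it too can be reached by a triple star.

\begin{thm}[Letzter]\label{thm_local}
For $r\ge 3$, every local $r$-colouring of $K_n$ has a monochromatic triple star on at least $\frac{rn}{r^2-r+1}$ vertices.
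\end{thm}

In \cite{letzter} this takes a second bipartite lemma and a longer error estimate. In our count only one coefficient changes.

Sections \ref{sec_main} and \ref{sec_local} contain the proofs of Theorems \ref{thm_main} and \ref{thm_local}, respectively. Section \ref{sec_remarks} discusses the case of equality and Problem \ref{prob_double}.

\section{Triple stars in edge colourings}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $t$ be the largest order of a monochromatic triple star. Take a largest monochromatic double star, say a red one. Let $U$ be its vertex set and $W$ the set of remaining vertices. We may assume that $W\ne\emptyset$, since otherwise $t=n$. Call the edges between $U$ and $W$ \emph{crossing}. We count the ordered pairs $(e,f)$ of crossing edges with a common vertex such that
\begin{center}
$e$ is not red, and $f$ does not have the colour of $e$.
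\end{center}
Let $P$ be the number of these pairs.

First count by $e$. For each $u\in U$, the red edges from $u$ to $W$ extend our double star to a red triple star. This misses at least $n-t$ vertices, each of which is joined to $u$ by a non-red crossing edge. So there are at least $|U|(n-t)$ choices for $e$. Exactly $n-2$ other crossing edges meet $e$. At most $|U|-2$ of them have the colour of $e$, because these form a monochromatic double star together with $e$. This leaves at least $|W|$ choices for $f$, so
\begin{equation}\label{eqn_lower}
P\ge (n-t)|U||W|.
\end{equation}

Now count by the common vertex. Put $k=r-1$. Suppose that a vertex lies on $d$ crossing edges, of which the $k$ non-red colours take proportions $p_1,\dots,p_k$. The mean $p$ of these proportions satisfies $p\le 1/k\le 1/2$. The function $x(1-x)$ is concave, and it is increasing on $[0,1/2]$, so the number of pairs at this vertex is
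\begin{equation}\label{eqn_vertex}
d^2\sum_{i=1}^{k}p_i(1-p_i)\le d^2\,kp(1-p)\le \Bigl(1-\frac1k\Bigr)d^2 .
\end{equation}
The sum of $d^2$ over all vertices is $|U||W|^2+|W||U|^2=n|U||W|$, and hence
\[
P\le \Bigl(n-\frac{n}{r-1}\Bigr)|U||W| .
\]
Comparison with \eqref{eqn_lower} gives $t\ge n/(r-1)$.
\end{proof}

\section{Triple stars in local edge colourings}\label{sec_local}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Define $t$, $U$, $W$ and $P$ as above; again we may assume that $W\neq\emptyset$. Inequality \eqref{eqn_lower} still holds, as its proof did not involve the number of colours. Every vertex of $U$ lies on a red edge, and so sees at most $r-1$ non-red colours. Every vertex of $W$ sees at most $r$. We may therefore apply \eqref{eqn_vertex} with $k=r-1$ in $U$ and with $k=r$ in $W$, taking some $p_i$ to be zero if fewer colours appear. This gives
\[
(n-t)|U||W|\le P\le \Bigl(1-\frac1{r-1}\Bigr)|U||W|^2+\Bigl(1-\frac1r\Bigr)|W||U|^2 .
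\]
Dividing by $|U||W|$, we get $t\ge \frac{|W|}{r-1}+\frac{|U|}{r}$. Since $|U|\le t$, it follows that
\[
r(r-1)t\ge rn-|U|\ge rn-t ,
\]
that is, $t\ge \frac{rn}{r^2-r+1}$.
\end{proof}

\section{Concluding Remarks}\label{sec_remarks}

The count also identifies the extremal colourings for Theorem \ref{thm_main}: if $t=n/(r-1)$, then every monochromatic component has exactly $n/(r-1)$ vertices. Indeed, \eqref{eqn_vertex} must then be tight at every vertex, which forces $p_1=\dots=p_k=1/k$. So no crossing edge is red, and $U$ is the vertex set of a red component. The same reasoning applies to any largest monochromatic double star. As \eqref{eqn_lower} is tight too, $|U|=t$ and every crossing edge lies in a largest monochromatic double star, and thus in a component of order $t$. Every vertex lies on crossing edges of all non-red colours, so all non-red components have order $t$. Starting again from a largest double star of another colour gives the same conclusion for red.

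To our knowledge Problem \ref{prob_double} is still open. The third star enters the proof only once, to provide the $n-t$ non-red crossing edges at each vertex of $U$. It would be interesting to know whether another choice of cut, or a count that also uses the edges inside $U$ and $W$, can dispense with it.

\end{document}
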